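\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\0}{\varnothing}
\newcommand{\power}{\mathscr{P}}
\newcommand{\Uf}{\mathrm{Uf}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CPLone}{\ensuremath{\mathrm{CPL}^1}}
\newcommand{\nx}[1]{\mathord{\bigcirc_{#1}}}

\title{Canonicity and Model Theory for\\ Neighborhood Frames without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Fine's Canonicity Theorem for arbitrary neighborhood frames, in any
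modal signature. The correspondence language is a proper extension of
coalgebraic predicate logic in which every non-iterative axiom has a
correspondent. The proof rests on a way of extending arbitrary operations on a
Boolean algebra by limits of finite partitions. For monotonic frames and the
usual $\sigma$-extension, we determine exactly which non-iteratively definable
classes may replace the five classes in Yamamoto's version of the theorem.
Finally, we prove the theorem for the coalgebras of every one-step compact
functor, and of every separating, weak-pullback-preserving functor with
quasi-ultraproducts. A counterexample shows that quasi-ultraproducts alone do
not suffice.
\end{abstract}

\section{Introduction}

Classical modal logics assume nothing about their operators except that
provably equivalent arguments are interchangeable. They are interpreted in
neighborhood frames with no closure conditions on the neighborhoods. For such
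a logic the truth lemma prescribes only which \emph{definable} sets are
neighborhoods in the canonical frame. The logic is \emph{neighborhood
canonical} if the remaining sets can be assigned so that the resulting frame
validates it \cite{Chellas,Sur97,Sur01}.

For normal logics, Fine's theorem \cite{Fine} derives canonicity from
determination by an elementary class of Kripke frames. Yamamoto \cite{Yam}
carried this over to monotonic frames, with the coalgebraic predicate logic
(CPL) of \cite{Chang,LPSS} as the correspondence language. Suppose that $\K$
is CPL-elementary relative to one of five classes: the monotonic,
quasi-filter, filter, augmented quasi-filter, or augmented filter frames.
Yamamoto's theorem says that the variety generated by $\K$ is then closed
under the usual canonical extension $A\mapsto A^\sigma$. That article closes
by asking whether a more expressive language can be used, which classes can
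replace these five, and what happens for other coalgebras. We treat all three
questions; Table~\ref{tab} gives a summary.

\begin{table}[htbp]
\centering\small
\begin{tabular}{p{.38\textwidth}lp{.38\textwidth}}\toprule
Ambient class & Language & Varieties of elementary subclasses\\\midrule
the five classes above & CPL & $\sigma$-canonical \cite{Yam}\\
all frames, in any signature & \CPLone & neighborhood canonical (Theorem~\ref{thm:main})\\
monotonic frames validating a set $\Gamma$ of non-iterative formulas & CPL &
all $\sigma$-canonical if and only if $\Gamma$ is (Theorem~\ref{thm:sigma})\\
$T$-coalgebras, $T$ one-step compact & CPL & neighborhood canonical (Theorem~\ref{thm:coalg})\\
$T$-coalgebras, $T$ separating and with quasi-ultraproducts & CPL &
neighborhood canonical if $T$ preserves weak pullbacks, but not in general
(Theorems~\ref{thm:coalg} and~\ref{thm:counter})\\\bottomrule
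\end{tabular}
\caption{Versions of Fine's theorem}\label{tab}
\end{table}

Our main theorem needs neither monotonicity nor relativization. We enlarge CPL
to a language \CPLone{} with restricted quantifiers over sets. It defines
each of the five classes, and also the frames of any non-iterative axioms. We
show that the variety generated by a \CPLone-elementary class of arbitrary
neighborhood frames is closed under what we call \emph{step extensions}, so
that its logic is neighborhood canonical. For unary normal operators the step
extension is the usual canonical extension. In general it has to be
different: closure under $\sigma$-extensions fails even for a
\CPLone-elementary class of monotonic frames (Example~\ref{exa:selfdual}).
We also give an exact criterion for when $\sigma$-extensions can be used over
a non-iteratively definable ambient class, and Yamamoto's theorem is a special
case of it.

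The closest earlier result without monotonicity is Surendonk's theorem that
non-iterative logics are neighborhood canonical \cite{Sur97}; see
\cite{SP10,FS} for coalgebraic treatments and \cite{Sur01} for another
syntactic class. Our main theorem allows arbitrary first-order conditions on
top of non-iterative axioms. Criteria for the existence of canonical
coalgebras appear in \cite{SP09}, and a coalgebraic Goldblatt-Thomason theorem
in \cite{KR}. The algebraic version of Fine's theorem due to Gehrke, Harding,
and Venema \cite{GHV} concerns monotone operations and the usual canonical
extensions. For non-monotonic operations those extensions need not even
preserve homomorphisms \cite{GJ,BBG}.

The plan of mapping saturated ultraproducts to the canonical frame is due to
Fine, van Benthem, and Goldblatt \cite{Fine,vB,Gold}, and the idea of adjusting
the undefinable neighborhoods of the saturated structure is Yamamoto's.
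Passing from finite partitions to a canonical frame by compactness goes back
to Surendonk. What we add is a limit of finite partitions that respects every
closed subset of the Stone space. This condition lets us lift the limit to
saturated ultraproducts without any amalgamation property of the axioms.

In \S~\ref{sec:prelim} we fix terminology and define \CPLone. In
\S~\ref{sec:model} we construct step extensions and the matching
ultraproducts. The two main lemmas are proved in \S~\ref{sec:lemmas}. In
\S~\ref{sec:appl} we derive a Goldblatt-Thomason theorem and the results in
Table~\ref{tab}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Languages and structures}

Fix a set $\Lambda$ of modal operators, each of finite arity, possibly zero.
Preimages and intersections are applied to tuples of sets coordinatewise.

\begin{definition}
A \emph{(neighborhood) frame} is a nonempty set $F$ with a function
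$N^F_\Box:F\to\power(\power(F)^n)$ for each $n$-ary $\Box\in\Lambda$. We put
$\Box^F\bar U=\{w\mid\bar U\in N^F_\Box(w)\}$. A map $f:F\to F'$ is a
\emph{bounded morphism} if $f^{-1}\Box^{F'}\bar U=\Box^Ff^{-1}\bar U$ for all
$\Box$ and $\bar U$. If $f$ is onto, $F'$ is a \emph{bounded morphic image} of
$F$; if $f$ is an inclusion, $F$ is a \emph{generated subframe} of $F'$. In a
\emph{disjoint union} of frames $F_i$ we put
$\Box\bar U=\bigcup_i\Box^{F_i}(\bar U\cap F_i)$.
\end{definition}

When we speak of \emph{monotonic} frames, $\Lambda$ consists of one unary
operator, and $\Box^F$ preserves inclusion. A modal formula is
\emph{non-iterative} if no modal operator occurs in the scope of another.

\begin{definition}\label{def:lang}
A \emph{one-step condition} is a Boolean combination of expressions
\[x\in t,\qquad t=t',\qquad x\,\Box(t_1,\dots,t_n),\]
where $x$ is a state variable and the $t$'s are Boolean terms in set
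variables. The last expression means $x\in\Box^F(t_1,\dots,t_n)$.

Let $L_0$ be a first-order language. The formulas of \CPLone{} over $L_0$ are
generated from the atomic $L_0$-formulas by Boolean connectives,
quantification over states, and the following rule: if
$\theta(\bar x;\bar P,Q_1,\dots,Q_k)$ is a one-step condition and
$\phi_1,\dots,\phi_k$ are formulas, then
\begin{equation}\label{eq:rule}
\exists\bar P\;\theta(\bar x;\bar P,\lceil y_1:\phi_1\rceil,\dots,\lceil y_k:\phi_k\rceil)
\end{equation}
is a formula. Thus formulas have no free set variables. They are interpreted
in frames that also carry an $L_0$-structure. The variables $\bar P$ range
over all subsets, and $\lceil y:\phi\rceil$ denotes the set of those $y$ that
satisfy $\phi$. \emph{CPL} is the fragment in which $\bar P$ is always empty
and $\theta$ is $x\,\Box(Q_1,\dots,Q_k)$.
\end{definition}

A class of frames is \emph{\CPLone-elementary} if it is the class of models of
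a set of sentences over the empty language $L_0$. It is
\emph{\CPLone-pseudoelementary} if it consists of the underlying frames of the
models of a set of sentences over some $L_0$. A class is \emph{CPL-elementary
relative to} $\K_0$ if it consists of the members of $\K_0$ that satisfy a
given set of CPL-sentences over the empty language.

\begin{example}\label{exa:lang}
The truth of a non-iterative formula at $x$ under a valuation $\bar P$ is a
one-step condition $\theta$. Its validity is therefore expressed by the
\CPLone-sentence $\forall x\forall\bar P\,\theta$. The monotonic frames are
defined by $\Box(p\wedge q)\to\Box p$, and the quasi-filter frames by adding
$\Box p\wedge\Box q\to\Box(p\wedge q)$. The other three classes of \cite{Yam}
are obtained from the quasi-filter frames by imposing one or both of the
CPL-sentences
\[
\forall x\;x\,\Box\lceil y:y=y\rceil,\qquad
\forall x\,\bigl(x\,\Box\lceil y:y=y\rceil\to
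x\,\Box\lceil y:\neg\, x\,\Box\lceil z:z\neq y\rceil\rceil\bigr).
\]
Imposing both gives the Kripke frames. The set quantifiers can also be used
inside first-order conditions: for instance,
$\forall P\,(x\,\Box P\to y\,\Box P)$ defines the relation $N(x)\subseteq N(y)$.
\end{example}

\begin{example}
Even on monotonic frames, \CPLone{} is stronger than CPL. Consider two frames
on $\mathbb N$: in the first the neighborhoods of each state are the cofinite
sets, and in the second they are the infinite sets. All permutations are
automorphisms of both, so every set definable with parameters is finite or
cofinite. The frames agree on such sets, so by induction they satisfy the same
CPL-formulas. Only the first is a quasi-filter frame.
\end{example}

\subsection{Algebraic concepts}

An \emph{algebra} is a Boolean algebra with an arbitrary operation of the
right arity for each $\Box\in\Lambda$. We disregard one-element algebras. The
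\emph{complex algebra} $F^+$ is $\power(F)$ with the operations $\Box^F$. For
a class $\K$ of frames, $\V(\K)$ is the variety generated by their complex
algebras. The Stone space of $A$ is $\Uf(A)$, and its clopen sets are the sets
$[a]=\{u\mid a\in u\}$. If $A$ is a quotient of $A_1$, we regard $\Uf(A)$ as
a closed subset of $\Uf(A_1)$.

\begin{definition}
An \emph{extension frame} of $A$ is a frame $E$ on $\Uf(A)$ such that
$a\mapsto[a]$ is a homomorphism $A\to E^+$. A variety $\V$ is
\emph{neighborhood canonical} if every $A\in\V$ has an extension frame $E$
with $E^+\in\V$.
\end{definition}

Applied to free algebras, this gives the neighborhood canonicity of the
corresponding logic, for any number of propositional variables.

For an algebra $A$ with one unary monotonic operation, the usual extension
frame $\Uf^\sigma(A)$ is defined as follows \cite{Hansen}. A set $U$ is a
neighborhood of $u$ if there is a closed $K\subseteq U$, called a
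\emph{witness}, such that $\Box a\in u$ whenever $[a]\supseteq K$. This frame
is monotonic. Its complex algebra is $A^\sigma$, with operation
$\Box^\sigma$. A variety of monotonic algebras is \emph{$\sigma$-canonical} if
it is closed under $A\mapsto A^\sigma$. A set of formulas is
\emph{$\sigma$-canonical} if the variety of monotonic algebras validating it
is.

\begin{lemma}[\cite{GH}]\label{lem:functor}
Let $e:A\to B$ be a homomorphism of monotonic algebras. Its dual map
$\pi:\Uf^\sigma(B)\to\Uf^\sigma(A)$, $\pi(v)=e^{-1}v$, is a bounded morphism.
\end{lemma}
\begin{proof}
If $K'$ witnesses $\pi^{-1}U$ at $v$, then $\pi(K')$ witnesses $U$ at
$\pi(v)$, because $[a]\supseteq\pi(K')$ implies $[e(a)]\supseteq K'$.
Conversely, let $K$ witness $U$ at $\pi(v)$. If $[b]\supseteq\pi^{-1}K$,
compactness gives $a$ with $[a]\supseteq K$ and $e(a)\le b$. Then
$\Box b\ge e(\Box a)\in v$, so $\pi^{-1}K$ witnesses $\pi^{-1}U$ at $v$.
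\end{proof}

\section{Model theory of neighborhood frames}\label{sec:model}

One construction will provide both our extension frames and our
ultraproducts.

\subsection{Step completions}

\begin{definition}
A \emph{general frame} $(W,B)$ consists of a nonempty set $W$ and an algebra
$B$ whose Boolean part is a field of subsets of $W$. A \emph{step map} is a
map $s:W\to W$ with finite image and with all fibers in $B$. An ultrafilter
$\UU$ on the set of step maps \emph{respects} $K\subseteq W$ if
$s(K)\subseteq K$ for $\UU$-almost all $s$.

Suppose that $\UU$ respects all singletons and all members of $B$. The
\emph{step completion} of $(W,B)$ by $\UU$ is the frame $G$ on $W$ given by
\begin{equation}\label{eq:step}
w\in\Box^G\bar S\iff w\in\Box^B(s^{-1}\bar S)\text{ for $\UU$-almost all }s.
\end{equation}
This makes sense because each $s^{-1}$ is a Boolean homomorphism
$\power(W)\to B$.
\end{definition}

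\begin{lemma}\label{lem:step}
Let $G$ be a step completion of $(W,B)$.
\begin{enumerate}[(i)]
\item For each $b\in B$ we have $s^{-1}b=b$ for almost all $s$. Hence $B$ is a
subalgebra of $G^+$.
\item If a one-step condition holds in $G$ of $\bar w,\bar S$, then it holds
of $\bar w,s^{-1}\bar S$ for almost all $s$.
\item Every non-iterative formula valid in $B$ is valid in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that both $b$ and its complement are respected. For (ii), it
suffices to show that each atomic expression has the same truth value at
$\bar S$ and at $s^{-1}\bar S$, for almost all $s$. Boolean terms commute with
$s^{-1}$, and any given point is fixed by almost all $s$. This settles
$x\in t$. It also settles $t=t'$, since two different sets differ at some
point. For $x\,\Box\bar t$, use (\ref{eq:step}) and (i). Finally, (ii) turns
a refuting valuation in $G$ into one with values in $B$, which gives (iii).
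\end{proof}

The next lemma is a relative version, for Stone spaces, of Cousin's lemma from
the theory of gauge integration.

\begin{lemma}\label{lem:cousin}
Let $X$ be a Stone space and $X',K_1,\dots,K_m$ closed subsets, possibly
empty. Let $r':X'\to X'$ be locally constant, with
$r'(K_j\cap X')\subseteq K_j$ for all $j$. Then $r'$ extends to a locally
constant $r:X\to X$ with $r(K_j)\subseteq K_j$ for all $j$.
\end{lemma}
\begin{proof}
For $x\in X$ choose a clopen $V_x\ni x$ that is disjoint from those of
$X',K_1,\dots,K_m$ that omit $x$, and such that $r'$ is constant on
$V_x\cap X'$. Let $x^*=r'(x)$ if $x\in X'$, and $x^*=x$ otherwise. Take a
finite subcover $V_{x_1},\dots,V_{x_n}$. Put $r(y)=x_l^*$, where $l$ is least
with $y\in V_{x_l}$. If $y\in K_j$, then $x_l\in K_j$, so $r(y)\in K_j$. If
$y\in X'$, then $x_l\in X'$, so $r(y)=r'(x_l)=r'(y)$.
\end{proof}

\begin{definition}
Identify an algebra $A$ with the field of clopen subsets of $\Uf(A)$. The step
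maps of $(\Uf(A),A)$ are then the locally constant maps. A \emph{step frame}
of $A$ is a step completion of $(\Uf(A),A)$ by an ultrafilter that respects
all closed sets. Its complex algebra is a \emph{step extension} of $A$.
\end{definition}

\begin{proposition}\label{prop:ext}
\hfill
\begin{enumerate}[(i)]
\item Every algebra $A$ has a step frame. Each step frame of $A$ is an
extension frame and validates all non-iterative formulas valid in $A$.
\item If $A$ is a quotient of $A_1$, then every step frame of $A$ is a
generated subframe of a step frame of $A_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By Lemma~\ref{lem:cousin} with $X'=\0$, the sets
$\{r\mid r(K)\subseteq K\}$ for closed $K$ have the finite intersection
property. The rest is Lemma~\ref{lem:step}.

(ii) Let $X=\Uf(A)\subseteq X_1=\Uf(A_1)$, and let $\UU$ define the given
frame. Consider the following sets of step maps of $X_1$:
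\[\{r\mid r(K)\subseteq K\}\quad(K\subseteq X_1\text{ closed}),\qquad
\{r\mid r|_X\in Z\}\quad(Z\in\UU).\]
Since $\UU$ respects each $K\cap X$, Lemma~\ref{lem:cousin} shows that they
have the finite intersection property. Let $\UU_1$ be an ultrafilter
containing them. On clopen sets, intersection with $X$ is the quotient
homomorphism. So if $r(X)\subseteq X$, $u\in X$, and $\bar S$ is a tuple of
subsets of $X_1$, then
\[u\in\Box^{A_1}(r^{-1}\bar S)\iff u\in\Box^A\bigl((r|_X)^{-1}(\bar S\cap X)\bigr).\]
Restriction to $X$ carries $\UU_1$ to $\UU$. Hence the inclusion is a bounded
morphism between the two step frames.
\end{proof}

\begin{remark}\label{rem:kripke}
Suppose that $\Box^A$ is unary and preserves finite meets. Let
$R[u]=\bigcap\{[a]\mid\Box a\in u\}$, so that $\Box a\in u$ if and only if
$R[u]\subseteq[a]$. If $R[u]\subseteq S$, then $R[u]\subseteq r^{-1}S$ for
almost all $r$, because $R[u]$ is closed. If $v\in R[u]\setminus S$, then
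$v\notin r^{-1}S$ for almost all $r$. Thus every step frame interprets $\Box$
by the usual canonical relation $R$.
\end{remark}

\subsection{Ultraproducts}

Let $(F_i)_{i\in I}$ be frames and $D$ an ultrafilter on $I$. Let
$W=\prod_DF_i$ be the ultraproduct of the underlying sets. The \emph{induced}
sets $\prod_Db_i$, where $b_i\subseteq F_i$, form a field $B$ of subsets of
$W$ that contains all singletons. Identifying $B$ with $\prod_DF_i^+$ makes
$(W,B)$ a general frame, the \emph{general ultraproduct}.

\begin{definition}
A \emph{quasi-ultraproduct} \cite{Chang,LPSS} is a frame $G$ on $W$ such that
$B$ is a subalgebra of $G^+$. A \emph{step ultraproduct} is a step completion
of $(W,B)$. A class \emph{admits quasi-ultraproducts} if it contains some
quasi-ultraproduct of each family of its members modulo each $D$. It is
\emph{closed under step ultraproducts} if it contains all their step
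ultraproducts. When all factors are equal we speak of ultrapowers.
\end{definition}

Step ultraproducts exist: given a finite Boolean subalgebra of $B$, collapsing
each atom to one of its points gives a step map that preserves all its
members. They are quasi-ultraproducts by Lemma~\ref{lem:step}(i). If the
factors carry $L_0$-structures, we give $W$ their first-order ultraproduct.
Part (i) of the following is from \cite{Chang,LPSS}.

\begin{proposition}\label{prop:los}
The equivalence
\[G\models\phi(\bar w)\iff\{i\mid F_i\models\phi(\bar w(i))\}\in D\]
holds (i) for quasi-ultraproducts $G$ and CPL-formulas $\phi$, and (ii) for
step ultraproducts $G$ and \CPLone-formulas $\phi$.
\end{proposition}
\begin{proof}
We use induction on $\phi$; only the rule (\ref{eq:rule}) needs attention. By
the inductive hypothesis, the set $b_j$ defined in $G$ by $\phi_j$ is induced
by the sets that $\phi_j$ defines in the factors. In any quasi-ultraproduct, a
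one-step condition with induced arguments holds if and only if it holds in
almost all factors. This proves (i). For (ii), it shows that (\ref{eq:rule})
holds in almost all factors if and only if it has induced witnesses in $G$. If
it has any witnesses $\bar S$ in $G$, then by Lemma~\ref{lem:step} some $s$
satisfies both $s^{-1}\bar b=\bar b$ and
$\theta(\bar w;s^{-1}\bar S,s^{-1}\bar b)$. So $s^{-1}\bar S$ are induced
witnesses.
\end{proof}

\begin{definition}
A \emph{representation} of an algebra $A$ is a homomorphism $e:A\to B$, where
$(W,B)$ is a general ultraproduct. Its \emph{type map} $f:W\to\Uf(A)$ is given
by $f(w)=\{a\mid w\in e(a)\}$, so that $f^{-1}[a]=e(a)$. The representation is
\emph{closed} if $f(b)$ is closed for every $b\in B$.
\end{definition}

\begin{lemma}\label{lem:sat}
Let $A$ be a subalgebra of $\prod_{j\in J}F_j^+$ and $u\in\Uf(A)$. Then $A$
has a closed representation, with factors among the $F_j$, whose type map
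takes the value $u$. If $|J|=1$, the type map can be taken to be onto.
\end{lemma}
\begin{proof}
The sets $\{j\mid a(j)\ne\0\}$ for $a\in u$ have the finite intersection
property. Let $D_0$ be an ultrafilter containing them. Form the ultraproduct
of the two-sorted first-order structures $(F_j,F_j^+,\in)$ modulo $D_0$, and
then an $(|A|+\aleph_0)^+$-saturated ultrapower of it \cite[\S~6.1]{CK}. The
result is again an ultraproduct of those structures. It therefore has the form
$(W,B,\in)$, and we get a representation $e:A\to B$ with $e(a)\ne\0$ for all
$a\in u$.

Let $b\in B$, and let $x$ be in the closure of $f(b)$. This means that
$b\cap e(a)\neq\0$ for every $a\in x$. By saturation these sets have a common
point $w$, and then $f(w)=x$. So $f(b)$ is closed. Taking $b=W$ and $x=u$
gives $u\in f(W)$. If $|J|=1$, then $e$ is injective, so this applies to every
$x$.
\end{proof}

\section{Proof of the main lemmas}\label{sec:lemmas}

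In this section $e:A\to B$ is a closed representation in a general
ultraproduct $(W,B)$, and $f:W\to X=\Uf(A)$ is its type map.

\begin{lemma}\label{lem:main}
For every step frame $E$ of $A$ there is a step completion $G$ of $(W,B)$ such
that $f:G\to E$ is a bounded morphism.
\end{lemma}

The proof lifts step maps of $X$ along $f$. For a lift to preserve a set
$b\in B$, the original map has to preserve $f(b)$. This set is closed but need
not be clopen, which is why step frames must respect all closed sets.

\begin{proof}
Let $\UU$ be an ultrafilter defining $E$ that respects all closed sets. Let
$\Omega$ be the set of pairs $(s,r)$, where $s$ is a step map of $W$, $r$ is a
step map of $X$, and $f\circ s=r\circ f$. For a finite Boolean subalgebra $C$
of $B$ and $Z\in\UU$, put
\[\Omega(C,Z)=\{(s,r)\in\Omega\mid r\in Z\text{ and }s(b)\subseteq b\text{ for all }b\in C\}.\]

\paragraph*{Lifting step maps.}
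We claim that $\Omega(C,Z)\neq\0$. Choose $r\in Z$ that maps the closed set
$f(b)$ into itself for each atom $b$ of $C$. For each such $b$ and each of the
finitely many $x\in r(f(b))$, we can then pick $w_{b,x}\in b$ with
$f(w_{b,x})=x$. Define
\[s(w)=w_{b,\,r(f(w))}\qquad(w\in b).\]
The map $s$ is constant on the sets $b\cap e(r^{-1}\{x\})$. These belong to
$B$ and form a finite partition of $W$, so $s$ is a step map. By construction
$(s,r)\in\Omega(C,Z)$.

\paragraph*{Passing to the limit.}
The sets $\Omega(C,Z)$ form a downward directed family, so some ultrafilter on
$\Omega$ contains all of them. Its image under the second projection is $\UU$.
Its image under the first projection respects all members of $B$, including
the singletons, and so defines a step completion $G$.

Let $(s,r)\in\Omega$, and let $\bar U$ be a tuple of subsets of $X$. Then
$s^{-1}f^{-1}\bar U=f^{-1}r^{-1}\bar U=e(r^{-1}\bar U)$. As $e$ is a
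homomorphism,
\[w\in\Box^B(s^{-1}f^{-1}\bar U)\iff f(w)\in\Box^A(r^{-1}\bar U).\]
By (\ref{eq:step}), it follows that $w\in\Box^Gf^{-1}\bar U$ if and only if
$f(w)\in\Box^E\bar U$.
\end{proof}

The second lemma is the counterpart for $\sigma$-extensions. Here we obtain
the neighborhoods on $W$ from those of $\Uf^\sigma(B)$.

\begin{lemma}\label{lem:mainsigma}
Suppose that $A$ and $B$ are monotonic. There is a quasi-ultraproduct $G$ on
$W$ such that $f:G\to\Uf^\sigma(A)$ is a bounded morphism and every
non-iterative formula valid in $B^\sigma$ is valid in $G$.
\end{lemma}
\begin{proof}
Let $Y=\Uf(B)$, and let $\pi:Y\to X$ be dual to $e$. For $w\in W$ let
$\hat w\in Y$ be the ultrafilter generated by $\{w\}$; then
$\pi(\hat w)=f(w)$.

Let $v\in Y$ and $b\in v$. For each $a\in\pi(v)$ the set $b\cap e(a)$ belongs
to $v$ and so is nonempty. Since $f(b)$ is closed, $\pi(v)\in f(b)$. Hence
$v\cup\{f^{-1}\{\pi(v)\}\}$ has the finite intersection property, and it
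extends to an ultrafilter $\rho(v)$ of $\power(W)$. The map
$h(S)=\{v\mid S\in\rho(v)\}$ is a Boolean homomorphism
$\power(W)\to\power(Y)$. For $b\in B$, $U\subseteq X$, and $S\subseteq W$ we
have
\[h(b)=[b],\qquad h(f^{-1}U)=\pi^{-1}U,\qquad \hat w\in h(S)\iff w\in S.\]

Define $G$ by $w\in\Box^GS\iff\hat w\in\Box^\sigma h(S)$. The first property
of $h$ makes $B$ a subalgebra of $G^+$. The second, with
Lemma~\ref{lem:functor}, makes $f$ a bounded morphism. By the third, a
non-iterative formula is true at $w$ under a valuation $\bar S$ if and only if
it is true at $\hat w$ in $\Uf^\sigma(B)$ under $h(\bar S)$.
\end{proof}

\section{Applications of the main lemmas}\label{sec:appl}
\subsection{The Goldblatt-Thomason Theorem}

We first record the analogue of the theorem of \cite{GT}. By
Proposition~\ref{prop:los}, its hypothesis holds for every class closed under
elementary equivalence in \CPLone.

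\begin{theorem}
Let $\K$ be a class of frames closed under step ultrapowers. Then $\K$ is
modally definable if and only if it is closed under disjoint unions, generated
subframes, and bounded morphic images, and contains $F$ whenever it contains a
step frame of $F^+$.
\end{theorem}
\begin{proof}
Necessity holds because validity passes to products, quotients, and
subalgebras. For sufficiency, let $F$ validate the logic of $\K$. By
Birkhoff's theorem and closure under disjoint unions, $F^+$ is a quotient of a
subalgebra $A_1$ of $H^+$ for some $H\in\K$. Let $E$ be a step frame of $F^+$.
By Proposition~\ref{prop:ext}, it is a generated subframe of a step frame
$E_1$ of $A_1$. By Lemmas~\ref{lem:sat} and~\ref{lem:main}, $E_1$ is a bounded
morphic image of a step ultrapower of $H$. So $E_1$, $E$, and $F$ lie in $\K$.
\end{proof}

\subsection{Fine's Canonicity Theorem}

\begin{theorem}\label{thm:main}
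Let $\K$ be a \CPLone-pseudoelementary class of neighborhood frames or, more
generally, a class closed under step ultraproducts. Then every step extension
of every member of $\V(\K)$ belongs to $\V(\K)$. In particular, $\V(\K)$ is
neighborhood canonical.
\end{theorem}
\begin{proof}
Pseudoelementary classes are closed under step ultraproducts by
Proposition~\ref{prop:los}. Let $A\in\V(\K)$, and let $E$ be a step frame of
$A$. Write $A$ as a quotient of a subalgebra $A_1$ of $\prod_jF_j^+$, with
$F_j\in\K$. By Proposition~\ref{prop:ext}, $E$ is a generated subframe of a
step frame $E_1$ of $A_1$. For each $u\in E_1$, Lemmas~\ref{lem:sat}
and~\ref{lem:main} give a step ultraproduct $G_u\in\K$ and a bounded morphism
$f_u:G_u\to E_1$ whose image contains $u$. Hence $U\mapsto(f_u^{-1}U)_u$
embeds $E_1^+$ in $\prod_uG_u^+$. So $E_1^+$ and its quotient $E^+$ belong to
$\V(\K)$.
\end{proof}

By Example~\ref{exa:lang}, the theorem applies to every class that is
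CPL-elementary relative to the frames of any non-iterative axioms. By
Remark~\ref{rem:kripke}, it specializes to Fine's theorem for Kripke frames.

\begin{remark}
The theorem fails if one state quantifier is allowed between a set quantifier
and a one-step condition. The sentence
\[\forall P\,\exists x\,\bigl(P\ne\0\to x\in P\wedge x\,\Box(\neg P)\bigr)\]
defines, among transitive Kripke frames, the class $\K$ of those that validate
L\"ob's axiom $\Diamond p\to\Diamond(p\wedge\neg\Diamond p)$. A nonprincipal
ultrapower of $(\mathbb N,>)^+$ over $\mathbb N$ has nonzero elements $a_n$
with $a_n\le\Diamond a_{n+1}$ for all $n$. Suppose it had an extension frame
$E$ with $E^+\in\V(\K)$. Then $S=\bigcup_n[a_n]$ would satisfy
$\0\neq S\subseteq\Diamond S$, whereas L\"ob's axiom would give
$\Diamond S\subseteq\Diamond\0=\0$.
\end{remark}

We now return to monotonic frames and $\sigma$-extensions. Among
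non-iteratively definable ambient classes, the obvious necessary condition for
Yamamoto's theorem is also sufficient.

\begin{theorem}\label{thm:sigma}
Let $\Gamma$ be a set of non-iterative formulas and $\K_0$ the class of
monotonic frames that validate it. The following are equivalent.
\begin{enumerate}[(a)]
\item $\V(\K)$ is $\sigma$-canonical for every $\K$ that is CPL-elementary
relative to $\K_0$.
\item $\Gamma$ is $\sigma$-canonical.
\end{enumerate}
\end{theorem}
\begin{proof}
Monotonicity is itself a non-iterative axiom. So by
Proposition~\ref{prop:ext}(i), $\V(\K_0)$ consists of all monotonic algebras
that validate $\Gamma$. Thus (b) is the case $\K=\K_0$ of (a).

Assume (b), and let $A$ be a quotient of a subalgebra $A_1$ of $\prod_jF_j^+$,
with $F_j\in\K$. For $u\in\Uf(A_1)$, take the representation $A_1\to B$ of
Lemma~\ref{lem:sat}. The algebra $B$ is monotonic and validates $\Gamma$, and
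so the same holds for $B^\sigma$. The frame $G_u$ given by
Lemma~\ref{lem:mainsigma} therefore lies in $\K_0$. By
Proposition~\ref{prop:los}(i), it lies in $\K$. As in the preceding proof,
$A_1^\sigma$ embeds in $\prod_uG_u^+$. By Lemma~\ref{lem:functor}, $A^\sigma$
is a quotient of $A_1^\sigma$, so $A^\sigma\in\V(\K)$.
\end{proof}

\begin{example}
Condition (b) holds for any set of formulas
\[\Box p_1\wedge\dots\wedge\Box p_n\to\Box t_1\vee\dots\vee\Box t_m,\]
where the $t_j$ are built from the distinct variables $p_i$ by $\wedge$ and
$\vee$. Indeed, let $K_i$ witness $U_i$ at $u$. The tuples $\bar a$ with
$[a_i]\supseteq K_i$ form a downward directed family, and each has
$\Box t_j(\bar a)\in u$ for some $j$. By monotonicity one $j$ serves for all
of them. By compactness, $t_j(\bar K)=\bigcap_{\bar a}[t_j(\bar a)]$ then
witnesses $t_j(\bar U)$ at $u$. In view of Example~\ref{exa:lang}, the cases
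$\Gamma=\0$ and $\Gamma=\{\Box p\wedge\Box q\to\Box(p\wedge q)\}$ give
Yamamoto's theorem for all five classes. Further cases are the weak
aggregation axioms
$\bigwedge_{i\le n}\Box p_i\to\Box\bigvee_{i<j\le n}(p_i\wedge p_j)$.
\end{example}

\begin{example}\label{exa:selfdual}
Condition (b) fails for $\Gamma=\{\Box p\leftrightarrow\neg\Box\neg p\}$. Let
$A$ be the clopen algebra of $3^{\mathbb N}$ and $\mu$ the uniform product
measure. Put $\Box a=1$ if $\mu(a)>1/2$, and $\Box a=0$ otherwise. No clopen
set has measure $1/2$, so $A$ validates $\Gamma$. Let $U$ be a Bernstein set.
A closed subset of $U$ or of its complement is countable, and so lies in a
clopen set of measure less than $1/2$. Hence
$\Box^\sigma U=\Box^\sigma\neg U=\0$, and $A^\sigma$ refutes $\Gamma$. Yet
$\K_0$ is \CPLone-elementary and $A\in\V(\K_0)$. So $\sigma$-extensions cannot
replace step extensions in Theorem~\ref{thm:main}.
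\end{example}

\subsection{Other coalgebras}

Let $T$ be a functor on sets, equipped with a \emph{predicate lifting} for
each $\Box\in\Lambda$. This is a relation $t\models\Box\bar U$ between
elements $t\in TX$ and tuples of subsets of $X$, for every set $X$, such that
\[Tf(t)\models\Box\bar U\iff t\models\Box f^{-1}\bar U\]
for all maps $f$. A coalgebra $\gamma:F\to TF$ determines a frame by
$w\in\Box^F\bar U\iff\gamma(w)\models\Box\bar U$. We call such frames
\emph{$T$-frames}. A coalgebra morphism, that is, a map $f$ with
$Tf\circ\gamma=\gamma'\circ f$, is a bounded morphism.

The functor is \emph{one-step compact} \cite{LPSS} if, for each $X$, every set
of Boolean combinations of expressions $\Box\bar U$ that is finitely
satisfiable in $TX$ is satisfiable in $TX$. It is \emph{separating} if
elements of $TX$ that satisfy the same expressions $\Box\bar U$ are equal. It
\emph{preserves weak pullbacks} if, for all maps $X_1\to Z\leftarrow X_2$, any
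two elements of $TX_1$ and $TX_2$ with the same image in $TZ$ are the
projections of an element of $T(X_1\times_ZX_2)$.

We use Shelah's isomorphism theorem in its version for ultraproducts
\cite{Shelah}: \emph{for every infinite cardinal $\chi$ there is an
ultrafilter $D_1$ such that any two elementarily equivalent ultraproducts
modulo $D_1$ of structures of size at most $\chi$, in a language of size at
most $\chi$, are isomorphic.}

\begin{theorem}\label{thm:coalg}
Assume one of the following.
\begin{enumerate}[(i)]
\item $T$ is one-step compact.
\item $T$ is separating and preserves weak pullbacks, and the class of
$T$-frames admits quasi-ultraproducts.
\end{enumerate}
Let $\K$ be CPL-elementary relative to the $T$-frames. Then every $A\in\V(\K)$
has an extension frame $E$ that is a $T$-frame and satisfies $E^+\in\V(\K)$.
\end{theorem}

\begin{proof}[Proof under (i)]
Let $\Gamma$ be the set of non-iterative formulas valid in all $T$-frames. We
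check by a standard argument (cf.\ \cite{SP10}) that every frame $F$
validating $\Gamma$ is a $T$-frame. Fix $w\in F$ and finitely many expressions
$\Box\bar U$ over $F$. Partition $F$ into nonempty cells $C_1,\dots,C_k$ so
that all the sets involved are unions of cells. Put
\[\tau_j=p_j\wedge\neg\bigvee_{l<j}p_l\quad(j<k),\qquad
\tau_k=\neg\bigvee_{l<k}p_l.\]
Under every valuation, exactly one $\tau_j$ holds at each point. In each of
our expressions replace every set by the disjunction of the $\tau_j$ for its
cells, and negate the result if the expression fails at $w$. The conjunction
$\alpha$ of these formulas is true at $w$ under $p_j\mapsto C_j$. So
$\neg\alpha\notin\Gamma$, and $\alpha$ is true at a point $v$ of some
coalgebra $(H,\gamma)$ under some valuation. Let $g:H\to F$ send the truth set
of $\tau_j$ to a point of $C_j$. Then $Tg(\gamma(v))$ agrees with $w$ on the
given expressions. By one-step compactness, some element of $TF$ agrees with
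$w$ on all expressions. Thus $F$ is a $T$-frame.

It follows that $\K$ is \CPLone-elementary. By Theorem~\ref{thm:main}, any
step frame $E$ of $A$ has $E^+\in\V(\K)$. In particular $E$ validates
$\Gamma$, and so is a $T$-frame.
\end{proof}

Under (ii) the argument is different. We amalgamate the successor structures
of one realization of each CPL-type, and then transport the result to all
other points by isomorphisms.

\begin{proof}[Proof under (ii)]
Write $A$ as a quotient of a subalgebra $A_1$ of $\prod_jF_j^+$, with
$F_j\in\K$, and let $X=\Uf(A)\subseteq X_1=\Uf(A_1)$. Let $L$ be CPL over
unary predicates $P_a$ for $a\in A_1$. By a \emph{model} we mean an
$L$-structure $H$ on a frame in $\K$ such that $a\mapsto P_a^H$ is a
homomorphism $A_1\to H^+$. It has a type map $f_H:H\to X_1$. By
Proposition~\ref{prop:los}(i), a quasi-ultraproduct of models that is a
$T$-frame is a model.

Let $\Pi$ be the set of complete $L$-types of single points of models. For
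$p\in\Pi$ choose a model $H_p$, a coalgebra $\gamma_p$ inducing its frame, and
a point $w_p$ of type $p$. Put $u_p=f_{H_p}(w_p)$. Since $\K$ admits
quasi-ultraproducts, Lemma~\ref{lem:sat} shows that every $u\in X_1$ is of the
form $u_p$. Let $H^\flat$ denote the first-order structure on $H$ with a
relation $R_\phi$ for the extension of each $L$-formula $\phi$.

\paragraph*{The ultrapowers.}
Let $I_0$ be the set of pairs $(C,Q)$, where $C$ is a finite Boolean
subalgebra of $A_1$ and $Q\subseteq\Pi$ is finite. Take an ultrafilter $D_0$
on $I_0$ such that each $a\in A_1$ lies in almost all $C$ and each $p\in\Pi$
in almost all $Q$. Let $D_1$, on a set $I_1$, be given by Shelah's theorem for
a cardinal that bounds $|L|$ and the sizes of all $(H_p^\flat)^{D_0}$. Let $D$
be the product ultrafilter on $I_0\times I_1$, so that
\[G_p:=(H_p^\flat)^D\cong\bigl((H_p^\flat)^{D_0}\bigr)^{D_1}.\]
We regard $w_p$ as a point of $G_p$. By Proposition~\ref{prop:los}(i), $G_p$
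is of the form $H^\flat$ for a model $H$. So it has a type map
$f_p:G_p\to X_1$, and each $w\in G_p$ has a type $q\in\Pi$. First-order
formulas in the $R_\phi$ translate uniformly into $L$, and hence $(G_q,w_q)$
and $(G_p,w)$ are elementarily equivalent. Both are ultraproducts modulo $D_1$
of pointed structures within the size bound. There is therefore an isomorphism
$j_w:G_q\to G_p$ with $j_w(w_q)=w$. It satisfies $f_p\circ j_w=f_q$.

\paragraph*{Amalgamation.}
Fix $u\in X_1$. Let $X_u=X$ if $u\in X$, and $X_u=X_1$ otherwise. For an index
$i\in I_0\times I_1$ with first coordinate $(C,Q)$, let $Z_i$ be the set of
atoms of $C$ and $z_i:X_1\to Z_i$ the natural map. If $u_p=u$, the element
$t_i=T(z_i\circ f_{H_p})(\gamma_p(w_p))$ satisfies
\begin{equation}\label{eq:ti}
t_i\models\Box(U_1,\dots,U_n)\iff\Box\bigl(\textstyle\bigvee U_1,\dots,\bigvee U_n\bigr)\in u.
\end{equation}
By separation, $t_i$ does not depend on $p$. The right side of (\ref{eq:ti})
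depends only on the sets $U_l\cap z_i(X_u)$; for $u\in X$ this is because $A$
is a quotient algebra of $A_1$. Choose $\rho:Z_i\to X_u$ such that
$z_i\circ\rho$ is the identity on $z_i(X_u)$. By separation again,
$T\rho(t_i)\in TX_u$ has image $t_i$ in $TZ_i$.

Let $Y_i$ be the fiber product over $Z_i$ of $X_u$ and the finitely many $H_p$
with $p\in Q$ and $u_p=u$. It contains the tuple $(u,(w_p)_p)$, so it is
nonempty. Repeated use of weak pullback preservation gives $y_i\in TY_i$ whose
projection to each of these $TH_p$ is $\gamma_p(w_p)$. Put $Y=\prod_DY_i$. A
quasi-ultraproduct of the constant coalgebras with values $y_i$ provides
$y\in TY$ such that
\[y\models\Box\textstyle\prod_D\bar b_i\iff y_i\models\Box\bar b_i\text{ for almost all }i.\]

Let $g:Y\to X_u$ take the $D$-limit of the first coordinates in the compact
space $X_u$. For each $p$ with $u_p=u$, the $p$th coordinates are defined for
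almost all $i$ and give a map $\pi_p:Y\to G_p$. Each $a\in A_1$ lies in almost
all $C$, so $f_p\circ\pi_p=g$. Set
\[\varepsilon(u)=Tg(y),\qquad m_p=T\pi_p(y)\in TG_p.\]
As $u$ varies, $\varepsilon$ defines a coalgebra $E_1$ on $X_1$, by way of the
inclusions $X_u\subseteq X_1$, and a subcoalgebra $E$ on $X$. We have
$Tf_p(m_p)=\varepsilon(u_p)$ in $TX_1$. Moreover, for induced subsets of
$G_p$,
\begin{equation}\label{eq:mp}
m_p\models\Box\textstyle\prod_D\bar b_i\iff w_p\in\Box^{H_p}\bar b_i\text{ for almost all }i.
\end{equation}

\paragraph*{Transport.}
Make $G_p$ a coalgebra by sending each $w$, of type $q$, to $Tj_w(m_q)$. Then
\[Tf_p(Tj_w(m_q))=Tf_q(m_q)=\varepsilon(u_q)=\varepsilon(f_p(w)),\]
so $f_p:G_p\to E_1$ is a coalgebra morphism.

We claim that in this coalgebra each $L$-formula $\phi$ defines $R_\phi$. The
proof is by induction, and only the modal step needs an argument. Consider
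$\phi=x\,\Box(\lceil y:\psi_l\rceil)_l$ at $x=w$ with parameters $\bar v$. The
arguments of $\Box$ are the sets $S_l=\{y\mid R_{\psi_l}(y,\bar v)\}$. Their
preimages under $j_w$ are the sets $\{y\mid R_{\psi_l}(y,j_w^{-1}\bar v)\}$,
which are induced in $G_q$. By naturality, (\ref{eq:mp}), and \L o\'s's
theorem,
\[Tj_w(m_q)\models\Box\bar S\iff m_q\models\Box j_w^{-1}\bar S
\iff R_\phi(w_q,j_w^{-1}\bar v)\iff R_\phi(w,\bar v).\]
This proves the claim. Thus each $G_p$, with its new coalgebra structure, is a
model.

The images of the $f_p$ cover $X_1$, so $E_1^+$ embeds in $\prod_pG_p^+$ and
belongs to $\V(\K)$. The composite of $a\mapsto[a]$ with this embedding is the
homomorphism $a\mapsto(P_a^{G_p})_p$, so $E_1$ is an extension frame of $A_1$.
Its generated subframe $E$ is then an extension frame of $A$, and
$E^+\in\V(\K)$.
\end{proof}

One-step compact functors have quasi-ultraproducts \cite[Theorem~5.6]{LPSS}.
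It is therefore natural to hope that quasi-ultraproducts alone suffice, or
even that every class admitting them generates a neighborhood canonical
variety. Both statements are false.

\begin{theorem}\label{thm:counter}
There are a separating functor $T$, with finitely many predicate liftings, and
a class $\K$ defined among the $T$-frames by one CPL-sentence, such that:
\begin{enumerate}[(i)]
\item the class of $T$-frames, and hence $\K$, admits quasi-ultraproducts;
\item no free algebra of $\V(\K)$ has an extension frame $E$ with
$E^+\in\V(\K)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call a family of sets \emph{union-closed} if it contains the union of each of
its nonempty subfamilies. Let $TX$ consist of the tuples
$(\delta,x_0,\dots,x_4,N)\in2\times X^5\times\power(\power(X))$ such that
\begin{itemize}
\item $x_4=x_0$ or $x_4=x_3$;
\item if $x_4\ne x_3$, then $N$ is union-closed;
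\item if $x_4\ne x_0$, then $\power(X)\setminus N$ is union-closed.
\end{itemize}
The map $Tf$ keeps $\delta$, applies $f$ to the $x_k$, and sends $N$ to
$\{U\mid f^{-1}U\in N\}$. This preserves the three conditions. There is a
nullary operator $c$, satisfied when $\delta=1$. There are also unary
operators $\nx0,\dots,\nx4,\Box$, where $\nx kU$ is satisfied when $x_k\in U$,
and $\Box U$ when $U\in N$. Clearly $T$ is separating.

\paragraph*{Quasi-ultraproducts.}
Let $(W,B)$ be a general ultraproduct of $T$-frames, and fix a point of $W$.
The tuples attached to its coordinates determine $\delta$ and
$x_0,\dots,x_4\in W$. They also determine the family $N^0$ of induced sets
$\prod_Db_i$ with $b_i\in N_i$ for almost all $i$. We need a permissible $N$
with $N\cap B=N^0$.

If $x_4\ne x_3$, then $x_4=x_0$ and almost all $N_i$ are union-closed. Let $N$
consist of the unions of nonempty subfamilies of $N^0$. Suppose that
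$b=\prod_Db_i\in N$, and let $b_i'$ be the union of the members of $N_i$
contained in $b_i$. For almost all $i$ there is such a member, so
$b_i'\in N_i$. The set $\prod_Db_i'\subseteq b$ includes every member of $N^0$
contained in $b$, and hence equals $b$. Thus $b\in N^0$. If $x_4\ne x_0$,
apply the same construction to the complementary families. In the remaining
case take $N=N^0$. This proves (i).

\paragraph*{The class.}
A $T$-frame carries a set $c$, functions $g_0,\dots,g_4$, and a neighborhood
function $N$. The relation $g_k(x)=y$ is expressed in CPL by
$x\,\nx k\lceil z:z=y\rceil$. Let $\K$ be defined by the following conditions,
for all $w$ and $y$:
\begin{itemize}
\item $g_0$ is the identity, and $g_1,g_2,g_3$ are involutions;
\item $g_3(w)\ne w$ and $g_4(g_3(w))=g_4(w)$;
\item $\{y,g_1(y)\}\in N(w)$;
\item $\{y,g_2(y)\}\notin N(w)$ if this set is disjoint from $c$.
\end{itemize}
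In such a frame let $v=g_4(w)$, which is $w$ or $g_3(w)$. Then
$g_4(v)=v\ne g_3(v)$, so $N(v)$ is union-closed. Also
$g_4(g_3(v))=v\neq g_3(v)$, so the complement of $N(g_3(v))$ is union-closed.
Put
\[\alpha=p\wedge\nx1p,\qquad\beta=(p\wedge\neg c)\wedge\nx2(p\wedge\neg c).\]
The truth set of $\alpha$ is a union of $g_1$-orbits. That of $\beta$ is a
union of $g_2$-orbits disjoint from $c$. Hence $\K$ validates
\begin{equation}\label{eq:laws}
\nx4(\alpha\to\Box\alpha),\qquad\nx4\nx3(\beta\to\neg\Box\beta),\qquad
(p\leftrightarrow\nx3p)\to(p\leftrightarrow\nx4p).
\end{equation}
It also validates the equations saying that $\nx1,\nx2,\nx3$ are involutive
Boolean automorphisms.

\paragraph*{A member of the class.}
Let $F=\mathbb N\times2$ and $c=\{0\}\times2$. On the first coordinate, let
$g_1$ exchange $2n$ with $2n+1$, and let $g_2$ fix $0$ and exchange $2n+1$
with $2n+2$. Let $g_3$ flip the second coordinate, let $g_4(n,l)=(n,0)$, and
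let $g_0$ be the identity. Let every $N(w)$ consist of the nonempty sets whose
least first coordinate is even. Both this family and its complement are
union-closed, and $F\in\K$. The sets $S\times2$, with $S$ finite or cofinite,
form a subalgebra $A_0$ of $F^+$.

\paragraph*{Failure of canonicity.}
Let $A$ be a free algebra of $\V(\K)$, and take any homomorphism
$e:A\to A_0$. Let $u=\{a\mid e(a)\text{ is infinite}\}$. This is an
ultrafilter, $c\notin u$, and $\nx ka\in u\iff a\in u$ for $k=1,2,3$.

Suppose that $E$ is an extension frame of $A$ with $E^+\in\V(\K)$. For
$k=1,2,3$, the operation $\nx k$ is an automorphism of $\power(E)$, so it is
the preimage map of a permutation. That permutation sends $u$ into $[a]$ for
each $a\in u$, and therefore fixes $u$. In particular,
$u\in\nx3U\iff u\in U$ for every $U\subseteq E$. By the last formula in
(\ref{eq:laws}), the same holds for $\nx4$. Now interpret $p$ as $\{u\}$. Both
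$\alpha$ and $\beta$ have truth set $\{u\}$. The first formula in
(\ref{eq:laws}) gives $u\in\Box^E\{u\}$, and the second gives
$u\notin\Box^E\{u\}$. This contradiction proves (ii).
\end{proof}

\section{Open questions}

Theorem~\ref{thm:coalg} gives two sufficient conditions on a functor, and
Theorem~\ref{thm:counter} rules out their most obvious common weakening. We do
not have a condition that is both necessary and sufficient. Likewise,
Theorem~\ref{thm:sigma} characterizes the admissible ambient classes only
among those defined by non-iterative axioms.

The counterexample in Theorem~\ref{thm:counter} uses several operators, one of
them non-monotonic. For a single monotonic operator,
Example~\ref{exa:selfdual} shows that a class admitting quasi-ultraproducts
need not generate a $\sigma$-canonical variety. We leave open whether that
variety must be neighborhood canonical.

\begin{thebibliography}{99}\small
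\bibitem{vB} J.~van Benthem, \emph{Modal Logic and Classical Logic}, Bibliopolis, 1983.
\bibitem{BBG} G.~Bezhanishvili, N.~Bezhanishvili, and J.~de Groot, A coalgebraic approach to dualities for neighborhood frames, arXiv:2106.01628.
\bibitem{Chang} C.~C. Chang, Modal model theory, in \emph{Cambridge Summer School in Mathematical Logic}, Lecture Notes in Mathematics 337, Springer, 1973, 599--617.
\bibitem{CK} C.~C. Chang and H.~J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.
\bibitem{Chellas} B.~F. Chellas, \emph{Modal Logic: An Introduction}, Cambridge University Press, 1980.
\bibitem{Fine} K.~Fine, Some connections between elementary and modal logic, in \emph{Proceedings of the Third Scandinavian Logic Symposium}, North-Holland, 1975, 15--31.
\bibitem{FS} J.~Forster and L.~Schr\"oder, Non-iterative modal logics are coalgebraic, arXiv:2006.05396.
\bibitem{GH} M.~Gehrke and J.~Harding, Bounded lattice expansions, \emph{J. Algebra} 238 (2001), 345--371.
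\bibitem{GHV} M.~Gehrke, J.~Harding, and Y.~Venema, MacNeille completions and canonical extensions, \emph{Trans. Amer. Math. Soc.} 358 (2006), 573--590.
\bibitem{GJ} M.~Gehrke and B.~J\'onsson, Bounded distributive lattice expansions, \emph{Math. Scand.} 94 (2004), 13--45.
\bibitem{Gold} R.~Goldblatt, Varieties of complex algebras, \emph{Ann. Pure Appl. Logic} 44 (1989), 173--242.
\bibitem{GT} R.~Goldblatt and S.~K. Thomason, Axiomatic classes in propositional modal logic, in \emph{Algebra and Logic}, Lecture Notes in Mathematics 450, Springer, 1975, 163--173.
\bibitem{Hansen} H.~H. Hansen, \emph{Monotonic Modal Logics}, Master's thesis, University of Amsterdam, 2003.
\bibitem{KR} A.~Kurz and J.~Rosick\'y, The Goldblatt-Thomason theorem for coalgebras, in \emph{CALCO 2007}, Lecture Notes in Computer Science 4624, Springer, 2007, 342--355.
\bibitem{LPSS} T.~Litak, D.~Pattinson, K.~Sano, and L.~Schr\"oder, Model theory and proof theory of coalgebraic predicate logic, \emph{Log. Methods Comput. Sci.} 14(1:22) (2018); arXiv:1701.03773.
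\bibitem{SP09} L.~Schr\"oder and D.~Pattinson, Strong completeness of coalgebraic modal logics, in \emph{STACS 2009}; arXiv:0902.2072.
\bibitem{SP10} L.~Schr\"oder and D.~Pattinson, Rank-1 modal logics are coalgebraic, \emph{J. Logic Comput.} 20 (2010), 1113--1147.
\bibitem{Shelah} S.~Shelah, Every two elementarily equivalent models have isomorphic ultrapowers, \emph{Israel J. Math.} 10 (1971), 224--233.
\bibitem{Sur97} T.~J. Surendonk, Canonicity for intensional logics without iterative axioms, \emph{J. Philos. Logic} 26 (1997), 391--409.
\bibitem{Sur01} T.~J. Surendonk, Canonicity for intensional logics with even axioms, \emph{J. Symbolic Logic} 66 (2001), 1141--1156.
\bibitem{Yam} K.~Yamamoto, Correspondence, canonicity, and model theory for monotonic modal logics, arXiv:1904.12997.
\end{thebibliography}

\end{document}
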